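\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\fL{\mathfrak{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title[Failure of $W_p^2$ estimates: a direct proof]{A direct proof of the
failure of $W_p^2$ estimates for elliptic equations with piecewise constant
coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Kim showed that, for each $p\in(1,\infty)$ other than $2$, the $W_p^2$
theory breaks down for some non-divergence form elliptic operator whose
coefficients are constant on each quadrant of the plane. We give a short proof
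which treats all such $p$ with one explicit formula. It uses no divergence form
equations, no method of continuity, and no duality. For $p<2$ it also gives
more: the basic a priori estimate fails, and not only the resolvent estimate
required by the method of continuity.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\cL=a^{ij}D_{ij}$ be a non-divergence form operator in $\bR^2$. We call it
elliptic if, for some $\delta\in(0,1]$ and all $\xi\in\bR^2$,
\begin{equation}\label{eq_ell}
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2,\qquad |a^{ij}|\le\delta^{-1}.
\end{equation}

In two dimensions, measurability of the coefficients is enough for the $W_2^2$
estimate \cite{Be10,Ta66}. Campanato \cite{Ca67} showed that it is also enough
for the $W_p^2$ estimate if $|p-2|$ is small in terms of $\delta$, while
Ural'tseva \cite{Ur67} gave counterexamples for $p\ne2$. Coefficients which jump
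only across one line are harmless for every $p\in(1,\infty)$, by the work of
Lorenzi \cite{Lo72}. In a half space, with coefficients depending measurably on
one tangential variable, Dong \cite{Do13} obtained the estimate for the
Dirichlet problem when $p\le2$ and for the Neumann problem when $p\ge2$. Further
results of this kind are surveyed in \cite{Do20}.

Dong and Kim \cite{DK14} proved that jumps across two perpendicular lines can
destroy the theory for any given $p\neq2$. Their theorem concerns the following
two statements, in which $\|\cdot\|_p$ is the norm of $L_p(\bR^2)$ and
$\cL_\mu=(1-\mu)\Delta+\mu\cL$.

\begin{statement}\label{stat1}
There is a constant $N$ such that every $u\in W_p^2(\bR^2)$ satisfies
$$
\|D^2u\|_p\le N\|\cL u\|_p+N\|u\|_p .
$$
\end{statement}

\begin{statement}\label{stat2}
There are constants $\lambda>0$ and $N$ such that
$$
\lambda\|u\|_p+\sqrt\lambda\,\|Du\|_p+\|D^2u\|_p\le N\|\cL_\mu u-\lambda u\|_p
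$$
whenever $u\in W_p^2(\bR^2)$ and $0\le\mu\le1$.
\end{statement}

Taking $\mu=1$ and using the triangle inequality, one sees that Statement
\ref{stat2} implies Statement \ref{stat1}. Theorem 1.3 of \cite{DK14} provides,
for each $p$, an elliptic operator with coefficients constant on each quadrant
which violates
\begin{enumerate}
\item[(i)] Statement \ref{stat1}, if $2<p<\infty$;
\item[(ii)] Statement \ref{stat2}, if $1<p<2$.
\end{enumerate}
The proof of (i) there is by construction, but that of (ii) is indirect. The
example for the conjugate exponent is differentiated to obtain a counterexample
in divergence form. Statement \ref{stat2} is then assumed, the equation
$\cL u-\lambda u=f$ is solved by the method of continuity, and a duality argument
leads to a contradiction.

We prove both parts at once, in the following stronger form.

\begin{theorem}\label{thm_main}
Let $p\in(1,\infty)$, $p\ne2$, and set
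\begin{equation}\label{eq_L}
\theta=\frac\pi4\min\Big\{p,\frac p{p-1}\Big\},\qquad
\cL=\Delta-2\cos(2\theta)\sgn(x_1x_2)\,D_{12}.
\end{equation}
Then there are functions $u_n\in W_p^2(\bR^2)$ such that
\begin{equation}\label{eq_main}
\sup_n\big(\|u_n\|_p+\|\cL u_n\|_p\big)<\infty,\qquad
\lim_{n\to\infty}\|D_{12}u_n\|_p=\infty .
\end{equation}
Consequently, Statements \ref{stat1} and \ref{stat2} are both false for $\cL$.
\end{theorem}

The coefficients of $\cL$ are $a^{11}=a^{22}=1$ and
$a^{12}=a^{21}=-\cos(2\theta)\sgn(x_1x_2)$, so they are constant on each
quadrant. Since $\pi/4<\theta<\pi/2$, they satisfy \eqref{eq_ell} with
$\delta=1-|\cos2\theta|>0$. Thus Theorem \ref{thm_main} contains (i) and (ii).
The failure of Statement \ref{stat1} for $p<2$ is not proved in \cite{DK14}.

The whole proof rests on the function
$$
\RE\big(e^{i\theta}x_1+e^{-i\theta}x_2\big)^{2-2/p}
$$
in the first quadrant. On the sides of the quadrant it has zero Dirichlet data
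if $p>2$ and zero Neumann data if $p<2$. In either case it can be reflected to
a solution in the punctured plane, and the estimates then follow by scaling.

Let us indicate what is borrowed. For $p>2$ this function is, in different
coordinates, the classical corner singularity \cite{Gr85} used in
\cite[Remark 3.2]{Do13} and in \cite{DK14}. The odd reflection comes from those
two papers, and the truncation near both zero and infinity from \cite{DK14}. In
that range we only shorten their argument. For $p<2$ the function corresponds to
a well-known harmonic function in a wedge with vanishing oblique derivatives on
the sides, which Varadhan and Williams \cite{VW85} used to study reflected
Brownian motion. Our main observation is that its even reflection can replace
the entire indirect argument for (ii). The proof does not rely on any result from
these works.

Section \ref{sec2} contains the proof of Theorem \ref{thm_main}, followed by
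remarks on higher dimensions and on the half plane. In Section \ref{sec3} we
deduce a counterexample in divergence form.

\section{Proof of Theorem \ref{thm_main}}\label{sec2}

Fix $p$, $\theta$, and $\cL$ as in the theorem, and put $\alpha=2-2/p$. Note that
$\alpha>0$ and $\alpha\ne1$.

\begin{lemma}\label{lem}
There is a function $U\in C^1(\bR^2\setminus\{0\})$, positively homogeneous of
degree $\alpha$ and with locally Lipschitz gradient, such that, off the
coordinate axes, $U$ is smooth, $\cL U=0$, and $D_{12}U\not\equiv0$.
\end{lemma}

\begin{proof}
In the half plane $\{x_1+x_2>0\}$ define
$$
z=e^{i\theta}x_1+e^{-i\theta}x_2,\qquad V(x)=\RE z^\alpha ,
$$
using the principal branch. Since $\RE z=(x_1+x_2)\cos\theta>0$, the function $V$
is smooth there, and it is homogeneous of degree $\alpha$. As
$e^{2i\theta}+e^{-2i\theta}=2\cos2\theta$, the chain rule gives
\begin{equation}\label{eq_V}
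\Delta V=2\cos(2\theta)D_{12}V,\qquad
D_{12}V=\alpha(\alpha-1)\RE z^{\alpha-2}.
\end{equation}
In particular $D_{12}V(1,1)\ne0$, because $z>0$ at this point.

For $t>0$ we have
$$
V(t,0)=t^\alpha\cos(\alpha\theta),\qquad
D_2V(t,0)=\alpha t^{\alpha-1}\cos\big((2-\alpha)\theta\big).
$$
By \eqref{eq_L}, $\alpha\theta=\pi/2$ if $p>2$, and $(2-\alpha)\theta=\pi/2$ if
$p<2$. Moreover, $V(x_1,x_2)=V(x_2,x_1)$, since exchanging the variables
conjugates $z$. Hence, on both positive half axes, $V$ vanishes if $p>2$, and
its normal derivative vanishes if $p<2$. These are exactly the conditions under
which the odd, respectively even, reflection
$$
U(x)=
\begin{cases}
\sgn(x_1x_2)\,V(|x_1|,|x_2|)&\text{if }p>2,\\
V(|x_1|,|x_2|)&\text{if }p<2
\end{cases}
$$
is $C^1$ across the axes away from the origin. Since $U$ is also smooth on each
closed quadrant with the origin removed, $DU$ is locally Lipschitz in
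$\bR^2\setminus\{0\}$. Finally, reflection in an axis preserves $\Delta$ and
changes the sign of both $D_{12}$ and $\sgn(x_1x_2)$. So \eqref{eq_V} gives
$\cL U=0$ in all four open quadrants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $B_r=\{|x|<r\}$, and take a radial function $\zeta\in C_0^\infty(B_2)$ equal
to $1$ in $B_1$. Put $w=\zeta U$ and, off the axes, $f=\cL w$. By Lemma
\ref{lem}, $f=0$ in $B_1$, and both $w$ and $f$ are bounded and vanish outside
$B_2$. For $n\ge3$ set
$$
u_n(x)=\big(\zeta(x)-\zeta(nx)\big)U(x)=w(x)-n^{-\alpha}w(nx).
$$
This function vanishes near the origin and outside $B_2$, so it has a Lipschitz
gradient and belongs to $W_p^2(\bR^2)$. The coefficients of $\cL$ are invariant
under dilations and $2-\alpha=2/p$. Therefore
$$
\cL u_n(x)=f(x)-n^{2/p}f(nx)\quad\text{a.e.}
$$
The two terms on the right have the same $L_p$ norm, and we obtain
$$
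\|\cL u_n\|_p\le2\|f\|_p,\qquad \|u_n\|_p\le2\|w\|_p .
$$
On the other hand, $u_n=U$ for $2/n<|x|<1$, and $|D_{12}U|^p$ is homogeneous of
degree $-2$. In polar coordinates this gives
$$
\|D_{12}u_n\|_p^p\ge c\int_{2/n}^1\frac{dr}r=c\ln\frac n2,\qquad
c=\int_0^{2\pi}|D_{12}U(\cos\phi,\sin\phi)|^p\,d\phi ,
$$
and $c>0$ by Lemma \ref{lem}. This proves \eqref{eq_main}. Hence Statement
\ref{stat1} is false, and so is Statement \ref{stat2}.
\end{proof}

\begin{remark}
The theorem carries over to $\bR^d$, $d\ge3$. Write a point as
$(x,y)\in\bR^2\times\bR^{d-2}$ and fix a nonzero
$\varphi\in C_0^\infty(\bR^{d-2})$. By \eqref{eq_main}, the functions
$u_n(x)\varphi(y)$ and
$$
(\cL+\Delta_y)(u_n\varphi)=\varphi\,\cL u_n+u_n\Delta_y\varphi
$$
are bounded in $L_p(\bR^d)$, while $D_{12}(u_n\varphi)$ is not.
\end{remark}

\begin{remark}
In the half plane $\bR^2_+=\{x_1>0\}$ the coefficients of $\cL$ depend only on
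the tangential variable $x_2$. The functions $u_n$ are odd in $x_1$ if $p>2$ and
even in $x_1$ if $p<2$. Thus \eqref{eq_main} remains true with $L_p(\bR^2_+)$
norms, and on $\partial\bR^2_+$ we have $u_n=0$ in the first case and $D_1u_n=0$
in the second. This recovers the fact, shown in \cite{DK14}, that the ranges of
$p$ in \cite{Do13} cannot be enlarged for either boundary condition.
\end{remark}

\section{Divergence case}\label{sec3}

This section is not needed for Theorem \ref{thm_main}. As in
\cite[Section 3]{DK14}, one differentiation turns the example into an example in
divergence form, and here this works on both sides of $p=2$. An earlier
counterexample for $p>2$, with symmetric coefficients, is due to Piccinini and
Spagnolo \cite{PS72}.

With $\theta$ as in \eqref{eq_L}, let
$$
\fL v=\Delta v+D_2(bD_1v),\qquad b=-2\cos(2\theta)\sgn(x_1x_2).
$$
The coefficients of $\fL$ are constant on each quadrant and satisfy
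\eqref{eq_ell} with $\delta=\min\{1-|\cos2\theta|,1/2\}$.

\begin{theorem}
Let $p\in(1,\infty)$, $p\ne2$. There are $v_n\in W_p^1(\bR^2)$ and
$g_n\in L_p(\bR^2)$ such that $\fL v_n=D_2g_n$ in $\bR^2$ and
$$
\sup_n\big(\|v_n\|_p+\|g_n\|_p\big)<\infty,\qquad
\lim_{n\to\infty}\|Dv_n\|_p=\infty .
$$
\end{theorem}

\begin{proof}
Take $u_n$ and $w$ from Section \ref{sec2}, and set $v_n=D_2u_n$ and
$g_n=\cL u_n$. Applying $D_2$ to $\Delta u_n+bD_1v_n=g_n$ in the sense of
distributions gives $\fL v_n=D_2g_n$. The function $D_2w$ vanishes outside $B_2$
and is bounded by a multiple of $|x|^{1-2/p}$, so it lies in $L_p(\bR^2)$. By
scaling, $\|v_n\|_p\le(1+1/n)\|D_2w\|_p$. The other assertions follow from
\eqref{eq_main}, because $D_1v_n=D_{12}u_n$.
\end{proof}

\end{document}
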